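\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}[thm]{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}_1}

\title{Fano manifolds and the Artin--Mumford construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex Fano variety and $f\colon X\to Y$ a contraction
of fiber type which is flat or elementary. We prove a structure theorem for
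the case where the discriminant divisor of $f$ is disconnected: $Y$ is a
$\pr^1$-bundle, and all connected components of the discriminant, with at
most one exception, are sections. When the general fiber of $f$ is a curve,
we deduce that the Brauer group of $X$ comes from the smooth locus of $Y$.
Hence the construction of Artin and Mumford cannot give a Fano manifold with
torsion in $H^3$, in any dimension. In particular $H^3(X,\Z)$ is torsion free
for every Fano $4$-fold with a conic bundle.
\end{abstract}

\maketitle

\section{Introduction}
\noindent For a smooth, complex, rationally connected projective variety $X$,
the Brauer group $\Br(X)$ is the torsion subgroup of $H^3(X,\Z)$. It vanishes
when $X$ is stably rational. Artin and Mumford \cite{AM} found the first
examples where it is non-zero. They are conic bundles over rational surfaces,
and the torsion appears because the discriminant has two connected
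components, each carrying a non-trivial double cover.

Beauville asked whether a Fano manifold can have a non-zero Brauer group. The
classification shows that this does not happen up to dimension $3$ (see the
introduction of \cite{OR}), while in higher dimension we have the following.

\begin{thm}[Ottem--Rennemo \cite{OR}]\label{ORthm}
In every even dimension $n\geq 4$ there is a smooth Fano variety $X$ with
$\rho_X=1$ and $\Br(X)\cong\Z/2$.
\end{thm}

These varieties have no fibrations. Their products with $\pr^1$ are Fano conic
bundles, but there the torsion is already present on the base. In this paper
we ask whether a conic bundle on a Fano manifold can create torsion, as it
does in \cite{AM}. To our knowledge this was open in every dimension
$\geq 4$. We show that it cannot, as a consequence of a structure theorem
which holds for fibers of any dimension.

Let $X$ be a smooth Fano variety and $f\colon X\to Y$ a contraction of fiber
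type. Following \cite{fibr}, we call $f$ \emph{special} if $Y$ is
$\Q$-factorial and no prime divisor of $X$ has image of codimension $\geq 2$.
Flat contractions are special, and so are elementary ones. The
\emph{discriminant divisor} $\Delta\subset Y$ is the union of the prime
divisors over whose general point the fiber of $f$ is singular.

\begin{thm}[Structure theorem]\label{main}
Let $X$ be a smooth Fano variety and $f\colon X\to Y$ a special contraction
whose discriminant divisor $\Delta$ is disconnected. Then there is a
$\pr^1$-bundle $\ph\colon Y\to T$, finite on $\Delta$, where $T$ is a normal
projective variety with $T_{\reg}$ simply connected. Moreover one of the
following holds:
\begin{enumerate}[$(i)$]
\item $\Delta$ has exactly two connected components, and one of them is a
section of $\ph$;
\item $Y\cong T\times\pr^1$ and $\Delta=T\times\{p_1,\dotsc,p_k\}$.
\end{enumerate}
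\end{thm}

The closest earlier results concern conic bundles which are not elementary.
Romano \cite[Th.~4.2]{romano} shows that $X$ is a product when
$\rho_X-\rho_Y\geq 4$, and obtains a smooth $\pr^1$-fibration on $Y$ when
$\rho_X-\rho_Y=3$; see also \cite{codim}. Casagrande
\cite[Th.~1.4]{delta2} obtains conclusion $(i)$ for the conic bundles with
$\rho_X-\rho_Y=2$ that occur on Fano varieties with Lefschetz defect $2$.
These works start from a component of $\Delta$ with reducible preimage. No
such component is available in the situation of Artin and Mumford, and
Th.~\ref{main} does not require one.

In case $(i)$ the second component need not be a section. It has degree $2$
over $T$ in \cite[Construction~B]{delta3}, and degree $3$ in
\cite[Prop.~1.6]{delta2}.

We now give the applications of the structure theorem.

\subsection*{The Brauer group}
If $f$ is special, the complement of $f^{-1}(Y_{\reg})$ has codimension
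$\geq 2$ in $X$, so by purity there is a pullback
$f^*\colon\Br(Y_{\reg})\to\Br(X)$.

\begin{thm}\label{brauer}
Let $X$ be a smooth Fano variety and $f\colon X\to Y$ a special contraction
with $\dim Y=\dim X-1$. Then $f^*\colon\Br(Y_{\reg})\to\Br(X)$ is surjective.

If some irreducible component of $\Delta$ has irreducible preimage, $f^*$ is
an isomorphism. Otherwise its kernel is generated by the class of the generic
fiber of $f$.
\end{thm}

\begin{corollary}\label{AMcor}
Let $X$ be a smooth Fano variety and $X\to Y$ a conic bundle. If $Y$ is
stably rational, or more generally if $\Br(Y)=0$, then $H^3(X,\Z)$ is torsion
free.
\end{corollary}

These statements concern morphisms defined on $X$. We make no claim about
Fano manifolds that are only birational to a conic bundle.

\subsection*{Fano 4-folds}
By Th.~\ref{ORthm} there is a Fano $4$-fold with torsion in $H^3$, and a weak
Fano $4$-fold with torsion in $H^3$ and $\rho=10$ is constructed in
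\cite{LZZ}. For Fano $4$-folds with a conic bundle, no assumption on the base
is needed to exclude torsion.

\begin{corollary}\label{four}
If a Fano $4$-fold $X$ has a conic bundle, then $H^3(X,\Z)$ is torsion free.
\end{corollary}

\subsection*{Connectedness of the discriminant}
The Lefschetz defect $\delta_X$ is the largest codimension in $\N(X)$ of the
span of the curves lying in a prime divisor of $X$, see \cite{codim}.

\begin{corollary}\label{connected}
In the setting of Th.~\ref{brauer}, suppose that $f$ is elementary, or that
$\delta_X\leq 1$. Then $\Delta$ is connected or empty.
\end{corollary}

\subsection*{Strategy of the proof of Theorem \ref{main}}
We split $\Delta$ into two disjoint parts, with preimages
$D_1,D_2\subset X$, and look for rational curves of anticanonical degree $1$
which meet both. Running a Mori program for $-D_1$, as in \cite{31,codim}, we
reach a contraction $\psi$ whose non-trivial fibers are curves joining $D_1$
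to $D_2$.

The main point is that the curves of degree $1$ dominate $Y$. If they did
not, we could move a smooth fiber of $f$ along the fibers of $\psi$ until it
lies in $D_2$. We show that the limit would be a smooth fiber over a point of
$\Delta$, which is absurd.

The images of these curves are then the fibers of $\ph$. We conclude by the
argument of \cite[Lemma~2.5]{delta3} on disjoint divisors in a
$\pr^1$-fibration.

\subsection*{Structure of the paper}
Section \ref{prel} contains the notation and the preliminary lemmas.
Th.~\ref{main} is proved in Section \ref{proof}. Section \ref{appl} treats
relative dimension one, and contains the proofs of Th.~\ref{brauer} and of
the three corollaries.

\section{Notation and preliminaries}\label{prel}
\noindent All varieties are defined over $\C$. For a projective variety $X$
we write $\N(X)$ for the space of real one-cycles modulo numerical
equivalence $\equiv$, $\rho_X$ for its dimension, and $\NE(X)$ for the cone
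of effective curves.

A \emph{contraction} is a projective surjective morphism with connected
fibers between normal varieties. It is \emph{elementary} if the Picard number
drops by one, and \emph{of fiber type} if the dimension drops. A \emph{conic
bundle} is a flat contraction whose fibers are plane conics. An open subset
is \emph{big} if its complement has codimension $\geq 2$.

We use two known results on fibers of contractions.

\begin{thm}[\cite{ando}, \cite{wisn}; see \cite{AW}, Th.~4.1]\label{ando}
Let $g\colon Z\to W$ be a contraction of a smooth quasi-projective variety,
with $-K_Z$ relatively ample and all fibers of dimension $\leq 1$. Then $W$
is smooth, and $g$ is either a conic bundle or the blow-up of a smooth
subvariety of codimension $2$.
\end{thm}

\begin{thm}[\cite{kollar}, I.3.17, I.6.5, II.2.8]\label{cycles}
Let $g\colon Z\to W$ be a contraction with all fibers of the same dimension.
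\begin{enumerate}[$(a)$]
\item The components of the fibers carry positive multiplicities which make
the fibers an algebraic family of cycles. The morphism $g$ is smooth at the
general point of a component of multiplicity one.
\item Suppose that the general fiber is $\pr^1$. If a fiber is irreducible
of multiplicity one, then $g$ is smooth along it.
\end{enumerate}
\end{thm}

\begin{remark}\label{factorial}
Let $X$ be a smooth Fano variety and $f\colon X\to Y$ a special contraction.
Then every prime divisor $G\subset Y$ is Cartier.
\end{remark}
\begin{proof}
Each component of the $\Q$-divisor $f^*G$ dominates $G$, and $Y$ is smooth at
the general point of $G$. So $f^*G$ has integral coefficients, and is Cartier.
It has degree zero on the curves contracted by $f$, hence it descends to a
Cartier divisor on $Y$ by the base point free theorem. This divisor is
linearly equivalent to $G$ on $Y_{\reg}$, and therefore on $Y$.
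\end{proof}

\begin{remark}\label{GHS}
Let $X$ be a smooth Fano variety, $g\colon X\to Z$ a contraction of fiber
type, and $G\subset Z$ a prime divisor. Then the fiber over a general point
of $G$ contains a point where $g$ is smooth.
\end{remark}
\begin{proof}
Let $C\subset Z_{\reg}$ be a general complete intersection curve. Then
$g^{-1}(C)$ is smooth, and its general fiber over $C$ is Fano, hence
rationally connected. By \cite{GHS} it has a section over $C$. The fibers are
smooth at the points of this section, and $g$ is flat over a neighborhood of
$C$. Thus $g$ is smooth along the section, in particular over $C\cap G$.
\end{proof}

The next lemma is a version for normal varieties of
\cite[Lemma~2.5]{delta3}; see also \cite[\S2.2]{delta2}.

\begin{lemma}\label{disjoint}
Let $\pi\colon P\to T$ be an elementary contraction of projective varieties,
with one-dimensional fibers and $H^1(P,\ol_P)=0$. Suppose that $\pi$ is
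smooth, with fiber $\pr^1$, over a smooth, simply connected, big open subset
$T^\circ\subset T$. Let $A_1,\dotsc,A_k$, with $k\geq 2$, be effective
$\Q$-Cartier divisors with pairwise disjoint supports, each of positive
degree on the fibers. Then one of the following holds:
\begin{enumerate}[$(i)$]
\item $k=2$, and $\Supp A_1$ or $\Supp A_2$ is a section of $\pi$;
\item $P\cong T\times\pr^1$ over $T$, and each $A_i$ is a pullback from
$\pr^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $d:=\dim T>0$, and we rescale the $A_i$ so that they have
degree $1$ on the general fiber. A curve contracted by $\pi$ meets every
$A_i$, so it lies in none of them. Thus $\pi$ is finite on each $\Supp A_i$.
Write $A_1-A_2\equiv\pi^*N$.

Let $H$ be ample on $T$, and let $B\subset T^\circ$ be a curve cut out by
general members of a large multiple of $H$. On the ruled surface
$S:=\pi^{-1}(B)$ set $a_i:=A_{i|S}$. For $i\neq j$ we have $a_i\cdot a_j=0$
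and $(a_i-a_j)^2=0$. Therefore
$$a_i^2=-a_j^2\quad\text{for }i\neq j,\qquad\text{and}\qquad a_1^2=N\cdot B.$$

Suppose that $N\cdot B\neq 0$ for some $H$. Then $k=2$, and by symmetry we
may assume $N\cdot B>0$. Every component $\Gamma$ of $a_2$ satisfies
$a_2\cdot\Gamma=-\pi^*N\cdot\Gamma<0$, hence $\Gamma^2<0$. A complex ruled
surface has at most one negative curve, and it is a section. So
$\Supp A_2\to T$ is finite and birational, and we get $(i)$ because $T$ is
normal.

Suppose now that $N\cdot H^{d-1}=0$ for every ample $H$. If $d\geq 2$,
replacing $H$ with $H+\varepsilon N$ gives also $N^2\cdot H^{d-2}=0$. Hence
$N\equiv 0$ by the Hodge index theorem. As $H^1(P,\ol_P)=0$, suitable
multiples of $A_1$ and $A_2$ span a pencil without base points. Its Stein
factorization is a contraction $g\colon P\to\pr^1$, and
$(\pi,g)\colon P\to T\times\pr^1$ is finite.

Let $Z$ be a general fiber of $g$, and choose $B$ general with respect to
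$Z$. From $K_{S/B}^2=a_1^2=0$ we get $K_{S/B}\equiv-2a_1$. The class of the
smooth curve $Z_{|S}$ is proportional to $a_1$, so
$(K_{S/B}+Z_{|S})\cdot Z_{|S}=0$, and $Z_{|S}$ is \'etale over $B$. Thus
$Z\to T$ has no branch divisor, and by purity it is \'etale over $T^\circ$.
Since $Z$ is irreducible, it has degree $1$ over $T$. Hence $(\pi,g)$ is an
isomorphism. Each $A_i$ misses a fiber of $g$, and we get $(ii)$.
\end{proof}

Finally we adapt to a pair of disjoint divisors the Mori programs used by
Casagrande in \cite[\S3]{31} and \cite[\S2]{codim}.

\begin{lemma}\label{MMP}
Let $X$ be a smooth Fano variety, and $D_1,D_2$ non-zero effective divisors
with disjoint supports. Then there are a projective, $\Q$-factorial, terminal
variety $X'$, an elementary contraction $\psi\colon X'\to W$, and an open
subset $U\subset X$ containing $\Supp D_2$ and identified with a big open
subset of $X'$, with the following properties.
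\begin{enumerate}[$(a)$]
\item The transforms $D_1',D_2'\subset X'$ have disjoint supports, and
$D_1'$, $D_2'$, $-K_{X'}$ are $\psi$-ample. The fibers of $\psi$ have
dimension $\leq 1$.
\item Every irreducible curve $\Gamma$ contracted by $\psi$ is rational, and
$-K_{X'}\cdot\Gamma\geq 1$. If equality holds, then $\Gamma\subset U$.
\item If $\psi$ is birational, then $E:=\Exc(\psi)$ is a prime divisor
contained in $U$. It is a $\pr^1$-bundle over $\psi(E)$, and a fiber $e$ has
$E\cdot e=K_X\cdot e=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Run a Mori program for $-D_1$ with scaling of $-K_X$, see
\cite[Prop.~2.4]{codim}. We keep the names $D_1,D_2$ for the transforms. Each
extremal ray $R$ of the program has $D_1\cdot R>0$ and
$(-D_1-\lambda K)\cdot R=0$ for some $\lambda>0$, so $K\cdot R<0$ and all the
models are terminal. The program ends with a ray of fiber type, because
$-D_1$ is not pseudoeffective.

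As long as $D_1$ and $D_2$ are disjoint, no curve of $R$ lies in $D_2$, so
$D_2\cdot R\geq 0$. If $D_2\cdot R=0$, the locus of $R$ is disjoint from
$D_2$. In that case $R$ is birational, the step is an isomorphism near $D_2$,
and the two divisors remain disjoint. Hence there is a first ray with
$D_2\cdot R>0$. Let $\psi\colon X'\to W$ be its contraction, and $U$ the open
subset untouched by the preceding steps. The $\psi$-ample divisor $D_2'$
contains no contracted curve, which gives $(a)$.

We have $R^1\psi_*\ol_{X'}=0$, and $R^2\psi_*$ vanishes on coherent sheaves,
so $\Gamma\cong\pr^1$. The curve $\Gamma$ meets $D_2'\subset U$; let
$\Gamma_X\subset X$ be its transform. Take a common resolution $p\colon Z\to
X$, $q\colon Z\to X'$, which is an isomorphism over $U$ and such that
$q^{-1}(X'\smallsetminus U)$ is a divisor. By \cite[Lemma~3.38]{KM}, applied
to each step, we have $p^*K_X=q^*K_{X'}+\Theta$ with $\Theta$ effective and
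$\Supp\Theta=q^{-1}(X'\smallsetminus U)$. Hence
$$-K_{X'}\cdot\Gamma\geq-K_X\cdot\Gamma_X\geq 1,$$
and the first inequality is strict if $\Gamma\not\subset U$. This is $(b)$.

Let $\psi$ be birational; we recall the argument of \cite[Lemma~1.1]{ishii}.
By Grauert--Riemenschneider vanishing $R^1\psi_*\omega_{X'}=0$. Then the line
bundle $L:=(\omega_{X'}\otimes\ol_\Gamma)/\text{torsion}$ has
$H^1(\Gamma,L)=0$, that is $\deg L\geq-1$. If $mK_{X'}$ is Cartier, there is
a non-zero map $L^{\otimes m}\to\ol_\Gamma(mK_{X'})$. Therefore
$-K_{X'}\cdot\Gamma\leq 1$, and $\Gamma\subset U$ by $(b)$. So $X'$ is smooth
along $\Exc(\psi)$, and $(c)$ follows from Th.~\ref{ando}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
\noindent Write $\Delta=\Delta_1+\Delta_2$, with $\Delta_1$ and $\Delta_2$
non-empty and disjoint. Both are Cartier by Rem.~\ref{factorial}. We set
$D_i:=f^*\Delta_i$, and take $U$ and $\psi\colon X'\to W$ as in
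Lemma \ref{MMP}.

Let $Y^\circ\subset Y_{\reg}$ be the open set of points $y$ such that $f$ is
flat over a neighborhood of $y$, and smooth at some point of $f^{-1}(y)$. It
is big by Rem.~\ref{GHS}. As $f$ is special, $f^{-1}(Y^\circ)$ is big in $X$.
Every fiber over $\Delta\cap Y^\circ$ is singular.

We call \emph{bridge} a rational curve $e\subset X$ with
$$-K_X\cdot e=1,\qquad D_1\cdot e>0,\qquad D_2\cdot e>0.$$
Since $-K_X$ is ample, the bridges form finitely many proper families, and
their union is closed.

In Steps \ref{fiber}--\ref{limit} we suppose, by contradiction, that the
union of the bridges does not dominate $Y$.

\begin{step}\label{fiber}
There is a smooth fiber $F=f^{-1}(y_0)\subset U$, with
$y_0\in Y^\circ\smallsetminus\Delta$, such that $F\times_WX'\to F$ is smooth
with fiber $\pr^1$. Moreover:
\begin{enumerate}[$(a)$]
\item if $\psi$ is of fiber type, some fiber of $\psi$ meeting $F$ is
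contained in $U\cap f^{-1}(Y^\circ)$;
\item if $\psi$ is birational, then $E=f^{-1}(f(E))$, $F\subset E$, and
$\psi_{|F}$ is birational onto its image.
\end{enumerate}
\end{step}
\begin{proof}
Suppose that $\psi$ is of fiber type, and let $F$ be the fiber of $f$ through
a general point $x\in X$. It is smooth and meets no bridge. It lies in $U$,
because the closed set $f(X\smallsetminus U)$ misses $\Delta_2$. The open set
$U\cap f^{-1}(Y^\circ)$ is big in $X'$, so its complement does not dominate
$W$, and it contains the fiber of $\psi$ through $x$. This gives $(a)$.

As cycles, the fibers of $\psi$ have anticanonical degree $2$. If one of them
is reducible or multiple, its components have degree $1$ by
Lemma \ref{MMP}$(b)$, so they lie in $U$ and are bridges. Such a fiber does
not meet $F$. By Th.~\ref{cycles}$(b)$, $\psi$ is smooth over $\psi(F)$.

Suppose now that $\psi$ is birational. The fibers $e$ of $E\to\psi(E)$ are
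bridges, so $G:=f(E)\neq Y$, and $G$ is a prime divisor because $f$ is
special. It meets both $\Delta_1$ and $\Delta_2$, hence it is not a component
of $\Delta$. So the fiber $F$ over a general point of $G$ is smooth and
connected. Every component of $f^*G$ dominates $G$, and we deduce that
$f^*G=E$. In particular $F\subset E$, and $F\times_WX'$ is a $\pr^1$-bundle
over $F$.

Since $G$ is Cartier and $G\cdot f_*e=E\cdot e=-1$, the map $f$ is birational
on every $e$. Thus for a general point $x\in E$, the fibers of $\psi$ and $f$
through $x$ meet only at $x$. It follows that $\psi_{|F}$ is generically
injective.
\end{proof}

Note that $F$ is a Fano manifold. The map $\psi_{|F}$ is finite, because $F$
is disjoint from $D_2'$.

\begin{step}\label{product}
There is a morphism $h\colon F\times\pr^1\to X'$, $(x,u)\mapsto h_u(x)$, such
that $h_0$ is the inclusion, $h_\infty(F)\subset\Supp D_2$, and
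$\psi\circ h_u=\psi_{|F}$ for every $u$.
\end{step}
\begin{proof}
Set $P:=F\times_WX'$, and let $h\colon P\to X'$ be the projection. The
inclusion $F\subset X'$ defines a section of $P\to F$. This section,
$h^*D_1'$, and $h^*D_2'$ are three pairwise disjoint divisors of positive
degree on the fibers. As $F$ is simply connected, Lemma \ref{disjoint} gives
$P\cong F\times\pr^1$, with the three divisors pulled back from $\pr^1$. We
choose the coordinate $u$ so that the section is $F\times\{0\}$, and
$F\times\{\infty\}$ is a component of $h^*D_2'$.
\end{proof}

Let $B\subset\pr^1$ be the open set where $h_u(F)\subset U$; it contains $0$
and $\infty$. For $u\in B$ we regard $h_u$ as a map to $X$. Since $f\circ h_0$
is constant, so is $f\circ h_u$ for every $u\in B$. Its value defines a
morphism $\gamma\colon B\to Y$, with $\gamma(0)=y_0$ and
$y_\infty:=\gamma(\infty)\in\Delta_2$. We set $B^\circ:=\gamma^{-1}(Y^\circ)$
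and $\mathcal{X}:=X\times_YB^\circ$.

\begin{step}\label{birational}
The scheme $\mathcal{X}$ is integral and Cohen--Macaulay, and the map
$\tilde{h}\colon F\times B^\circ\to\mathcal{X}$ induced by $h$ is finite and
birational.
\end{step}
\begin{proof}
The morphism $\mathcal{X}\to B^\circ$ is flat, and its fibers are local
complete intersections. The fiber over $0$ is smooth and connected, hence so
is the general one. This gives the first claim.

Each $h_u$ is finite because $\psi_{|F}$ is, so the proper map $\tilde{h}$ is
finite. It is an isomorphism on the fibers over $0$, and hence over a
neighborhood of $0$.
\end{proof}

\begin{step}\label{limit}
We have $y_\infty\in Y^\circ$.
\end{step}
\begin{proof}
If $\psi$ is of fiber type, this follows from Step \ref{fiber}$(a)$, because
$x$ and $h_\infty(x)$ lie in the same fiber of $\psi$.

Let $\psi$ be birational, and set $\Phi:=f^{-1}(y_\infty)\subset E$. For
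$x\in E$ let $e_x$ be the fiber of $\psi$ through $x$. We claim that the
curve $f(e_x)$ is the same for all $x\in\Phi$.

Since $\Phi$ is connected, it is enough to let $x$ vary in an irreducible
curve $\Gamma\subset\Phi$. Pull back the $\pr^1$-bundle $E\to\psi(E)$ to the
normalization of $\Gamma$. We get a ruled surface $S$, with a map $S\to Y$
that contracts a section. So every curve in the image of $S$ has class
proportional to $f_*[e]$, and meets both $\Delta_1$ and $\Delta_2$. If the
image were a surface, its intersection with $\Delta_1$ would contain a curve,
and this curve would meet $\Delta_2$. This is impossible, and the claim
follows.

As $\Phi$ contains $h_\infty(F)$, the common curve $f(e_x)$ passes through
$y_0$. Hence $\psi(\Phi)\subset\psi(F)$. The map $\psi$ is finite on
$\Phi\subset\Supp D_2$, so $\dim\Phi=\dim F$, and $f$ is equidimensional over
a neighborhood of $y_\infty$.

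By Step \ref{birational}, for general $u\in B$ the fiber of $f$ over
$\gamma(u)$ is the cycle $(h_u)_*[F]$. Passing to the limit, the cycle over
$y_\infty$ is $(h_\infty)_*[F]$. It has multiplicity one, because
$\psi\circ h_\infty=\psi_{|F}$ is birational onto its image by
Step \ref{fiber}$(b)$. By Th.~\ref{cycles}$(a)$, $f$ is smooth at the general
point of $\Phi$, so $Y$ is smooth at $y_\infty$. An equidimensional morphism
between smooth varieties is flat, and we conclude that $y_\infty\in Y^\circ$.
\end{proof}

\begin{step}\label{dominate}
The union of the bridges dominates $Y$.
\end{step}
\begin{proof}
Otherwise the previous steps apply, and $\infty\in B^\circ$ by
Step \ref{limit}. The fiber $f^{-1}(y_\infty)$ is irreducible, since
$\tilde{h}$ is surjective. It is generically smooth by the definition of
$Y^\circ$. So, over a neighborhood of $\infty$, $\mathcal{X}$ is regular in
codimension one, and hence normal by Step \ref{birational}. There the finite
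birational map $\tilde{h}$ is an isomorphism. Then $f^{-1}(y_\infty)\cong F$
is smooth, which contradicts $y_\infty\in\Delta\cap Y^\circ$.
\end{proof}

By Step \ref{dominate} there is a normal, irreducible, proper family $V$ of
bridges whose universal family $\mathcal{U}$ maps onto $Y$. The morphism
$\mathcal{U}\to V$ is smooth with fiber $\pr^1$ \cite[II.2.12]{kollar}. Let
$e$ be a member of $V$.

\begin{step}\label{phi}
The class $f_*[e]$ spans an extremal ray of $\NE(Y)$. Its contraction
$\ph\colon Y\to T$ is finite on $\Delta$, all its fibers are irreducible
curves, and the general one is $\pr^1$.
\end{step}
\begin{proof}
The cone $\NE(Y)=f_*\NE(X)$ is polyhedral. Choose an extremal ray $R$ with
$\Delta_1\cdot R>0$, an irreducible curve $C\subset Y$ with class in $R$, and
an irreducible curve in $\mathcal{U}$ mapping onto $C$. If the latter is a
fiber over $V$, then $f_*[e]\in R$.

Otherwise, base change to its normalization gives a ruled surface $S$, with a
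map $\nu\colon S\to Y$ and a section $\tilde{C}$ such that
$\nu(\tilde{C})=C$. Every fiber of $S$ meets $\nu^{-1}(\Delta_2)$, so there
is a horizontal curve $C_2\subset S$ with $\nu(C_2)\subset\Delta_2$. In
$\N(S)$ we can write $\tilde{C}\equiv ae+bC_2$ with $b>0$. Intersecting with
$\nu^*\Delta_1$, which is zero on $C_2$, we get $a>0$. As $R$ is extremal,
again $f_*[e]\in R$.

The contraction of the face $\NE(X)\cap f_*^{-1}(R)$ factors through $f$, and
gives the contraction $\ph\colon Y\to T$ of $R$. It is of fiber type, since
$\mathcal{U}$ maps onto $Y$. Both $\Delta_1$ and $\Delta_2$ are $\ph$-ample,
and they are disjoint. So $\ph$ is finite on $\Delta$, and its fibers have
dimension one. The general fiber is smooth, connected, and dominated by a
bridge, hence it is $\pr^1$.

The map $\mathcal{U}\to T$ factors through a surjection $V\to T$. For general
$v\in V$, the cycle $f_*(e_v)$ is a fixed multiple of the corresponding fiber
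of $\ph$. By Th.~\ref{cycles}$(a)$ this remains true for every $v\in V$.
Since every $e_v$ is irreducible, so is every fiber of $\ph$.
\end{proof}

\begin{step}\label{Tcirc}
The morphism $\ph$ is smooth over a smooth, simply connected, big open subset
$T^\circ\subset T$.
\end{step}
\begin{proof}
Let $G\subset T$ be a prime divisor. By Step \ref{phi}, over $T_{\reg}$ we
have $\ph^*G=mG'$ with $G'$ prime. Then $(\ph\circ f)^*G=mf^*G'$, and
Rem.~\ref{GHS} applied to $\ph\circ f$ gives $m=1$. By
Th.~\ref{cycles}$(b)$, $\ph$ is smooth over the general point of $G$. So the
open subset $T^\circ\subset T_{\reg}$ over which $\ph$ is smooth is big.

Its preimage in $X$ is big too, because $\ph$ is equidimensional and $f$ is
special. As $X$ is smooth and simply connected, this preimage is simply
connected. It maps properly onto $T^\circ$ with connected fibers, so
$T^\circ$ is simply connected.
\end{proof}

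\begin{step}
The morphism $\ph$ is a $\pr^1$-bundle, $T_{\reg}$ is simply connected, and
$(i)$ or $(ii)$ of Th.~\ref{main} holds.
\end{step}
\begin{proof}
By Step \ref{Tcirc}, $T_{\reg}$ is simply connected. We have
$H^1(Y,\ol_Y)\subset H^1(X,\ol_X)=0$. So by Steps \ref{phi} and \ref{Tcirc}
we can apply Lemma \ref{disjoint} to $\ph$ and to the connected components of
$\Delta$. This gives $(i)$ or $(ii)$.

In case $(ii)$ nothing is left to prove. In case $(i)$ the section is a
Cartier divisor of degree $1$ on the fibers of $\ph$, so they all have
multiplicity one. By Th.~\ref{cycles}$(b)$ $\ph$ is smooth, and having a
section it is a $\pr^1$-bundle.
\end{proof}

\section{The case of relative dimension one}\label{appl}
\noindent In this section $X$ is a smooth Fano variety, and $f\colon X\to Y$
is a special contraction with $\dim Y=\dim X-1$. The computation with
residues is that of \cite{AM,CTO}; the new input is Th.~\ref{main}.

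Let $Y_1\subset Y$ be the open set where the fibers are one-dimensional. Its
complement has codimension $\geq 3$, because $f$ is special. By
Th.~\ref{ando}, $Y_1$ is smooth and $f$ is a conic bundle over it. We recall
the local structure, see also \cite[\S1]{beauville}.

\begin{remark}\label{local}
The lines in the singular fibers define an \'etale double cover of
$\Delta_{\reg}\cap Y_1$. Let $\Sigma\subset\operatorname{Sing}\Delta$ be
irreducible of codimension $2$ in $Y$. At the general point of $\Sigma$,
$\Delta$ has two smooth transverse branches, and on each of them the double
cover ramifies along $\Sigma$.
\end{remark}
\begin{proof}
Near a fiber of rank $2$ the equation is $x_0x_1=tx_2^2$. Smoothness of $X$
gives $dt\neq 0$, so $\Delta$ is smooth and the cover is \'etale.

Near a fiber of rank $1$ the equation is
$x_0^2=ax_1^2+2bx_1x_2+cx_2^2$, where $a,b,c$ vanish at the point, and
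$\Delta=\{ac=b^2\}$. Smoothness of $X$ means that
$x_1^2\,da+2x_1x_2\,db+x_2^2\,dc\neq 0$ for every $(x_1:x_2)\in\pr^1$. So
$da,db,dc$ span a space of dimension $\geq 2$. Hence the locus of rank $1$
has codimension $\geq 2$, and it equals $\operatorname{Sing}\Delta\cap Y_1$.

At the general point of $\Sigma$ the span has dimension $2$. A pencil of
binary quadratic forms without base points is spanned by two squares, so
after a linear change of $x_1,x_2$ we have $db=0$ at the point, and $a,c$ are
local equations of $\Sigma$. Then $\Delta$ has two branches, tangent to
$\{c=0\}$ and $\{a=0\}$. On them the cover is given by $\sqrt{a}$ and
$\sqrt{c}$ respectively.
\end{proof}

Set $K:=\C(Y)$, and let $\beta\in\Br(K)$ be the class of the generic fiber
$X_K$. For a prime divisor $Z\subset Y$ we denote by
$\partial_Z\colon\Br(K)\to H^1(\C(Z),\Q/\Z)$ the residue map, and set
$\lambda_Z:=\partial_Z\beta$. If $Z\not\subset\Delta$ then $\lambda_Z=0$. If
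$Z\subset\Delta$, then $\lambda_Z$ is the class of the double cover of
Rem.~\ref{local}, so it is non-zero exactly when $f^{-1}(Z)$ is irreducible.

\begin{lemma}\label{one}
Suppose that $\Delta$ is disconnected. Then every connected component of
$\Delta$, with at most one exception, is a prime divisor $Z$ with
$\lambda_Z=0$.
\end{lemma}
\begin{proof}
By Th.~\ref{main}, with at most one exception a connected component is a
section $Z\cong T$. Then $Z_{\reg}$ is simply connected, and so is its big
open subset $Z_{\reg}\cap Y_1$. The double cover is \'etale over this subset,
hence it is trivial.
\end{proof}

\begin{proof}[Proof of Th.~\ref{brauer}]
We use the standard properties of Brauer groups in \cite{CTS}. For a smooth
variety, the Brauer group is the subgroup of the Brauer group of the function
field where all residues vanish. For the conic $X_K$, the map
$\Br(K)\to\Br(X_K)$ is surjective, with kernel generated by $\beta$.

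Let $\alpha\in\Br(X)$, and choose $\theta\in\Br(K)$ with $f^*\theta=\alpha$.
Let $Z\subset Y$ be a prime divisor, and $D$ a component of $f^*Z$. It has
multiplicity one, since the general fiber over $Z$ is reduced. As $\alpha$
has no residue along $D$, the class $\partial_Z\theta$ becomes zero over
$\C(D)$. It is then zero over the algebraic closure of $\C(Z)$ in $\C(D)$,
which is the extension defined by $\lambda_Z$. Therefore
$$\partial_Z\theta=\epsilon_Z\lambda_Z\quad\text{for some }
\epsilon_Z\in\Z/2.$$

Suppose that two distinct irreducible components $Z_1,Z_2$ of $\Delta$ meet.
They are Cartier, so their intersection contains an irreducible subvariety
$\Sigma$ of codimension $2$, whose general point lies in $Y_1$. By
Rem.~\ref{local}, no other component of $\Delta$ contains $\Sigma$, and both
$\lambda_{Z_1}$ and $\lambda_{Z_2}$ have non-zero residue along $\Sigma$, in
$\Z/2$. The residue maps form a complex \cite{BO}, so the residues along
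$\Sigma$ of the classes $\partial_Z\theta$ add up to zero. This gives
$\epsilon_{Z_1}=\epsilon_{Z_2}$.

Hence $\epsilon_Z$ is constant on each connected component of $\Delta$. By
Lemma \ref{one}, all the $Z$ with $\lambda_Z\neq 0$ lie in a single connected
component. So there is $\epsilon\in\Z/2$ such that $\theta-\epsilon\beta$ has
no residues on $Y$. This class belongs to $\Br(Y_{\reg})$, and its pullback
is $\alpha$.

Finally the kernel of $f^*$ is $\{0,\beta\}\cap\Br(Y_{\reg})$, and
$\beta\in\Br(Y_{\reg})$ if and only if every $\lambda_Z$ is zero.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{AMcor}]
A conic bundle is flat, so $Y$ is smooth and the contraction is special. By
Th.~\ref{brauer} we get $\Br(X)=0$, and this group is the torsion of
$H^3(X,\Z)$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{four}]
The base $Y$ of a conic bundle on a Fano $4$-fold is a smooth Fano $3$-fold,
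by \cite[\S4]{wisn}. As recalled in the Introduction, this implies
$\Br(Y)=0$, and Cor.~\ref{AMcor} applies.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{connected}]
Suppose that $\Delta$ is disconnected. By Lemma \ref{one} it has a connected
component $Z$ with $f^*Z=E_1+E_2$, where $E_1,E_2$ are distinct prime
divisors. Let $\ell\subset E_1$ be the line over a general point of $Z$. Then
$E_2\cdot\ell=1$ and $E_1\cdot\ell=-1$, while $E_1$ has degree zero on the
general fiber. So $f$ is not elementary.

The classes of $E_1$ and $E_2$ are linearly independent, because both are
effective and their degrees on $\ell$ have opposite signs. A prime divisor
$D\subset X$ lying over another connected component of $\Delta$ is disjoint
from $E_1\cup E_2$. Thus the curves in $D$ span a subspace of codimension
$\geq 2$ in $\N(X)$, and $\delta_X\geq 2$.
\end{proof}

\begin{thebibliography}{GHS03}

\bibitem[AM72]{AM} M.~Artin and D.~Mumford, \emph{Some elementary examples of
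unirational varieties which are not rational}, Proc. London Math. Soc.
\textbf{25} (1972), 75--95.

\bibitem[And85]{ando} T.~Ando, \emph{On extremal rays of the higher
dimensional varieties}, Invent. Math. \textbf{81} (1985), 347--357.

\bibitem[AW97]{AW} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{A view on
contractions of higher dimensional varieties}, Algebraic Geometry, Santa Cruz
1995, Proc. Sympos. Pure Math. \textbf{62}, 1997, 153--183.

\bibitem[Bea77]{beauville} A.~Beauville, \emph{Vari\'et\'es de Prym et
jacobiennes interm\'ediaires}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{10}
(1977), 309--391.

\bibitem[BO74]{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the
homology of schemes}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{7} (1974),
181--201.

\bibitem[Cas09]{31} C.~Casagrande, \emph{On Fano manifolds with a birational
contraction sending a divisor to a curve}, Michigan Math. J. \textbf{58}
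(2009), 783--805.

\bibitem[Cas12]{codim} C.~Casagrande, \emph{On the Picard number of divisors
in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012),
363--403.

\bibitem[Cas20]{fibr} C.~Casagrande, \emph{Fano 4-folds with rational
fibrations}, Algebra Number Theory \textbf{14} (2020), 787--813.

\bibitem[Cas26]{delta2} C.~Casagrande, \emph{On the geometry of Fano
varieties with Lefschetz defect 2}, preprint arXiv:2608.26301, 2026.

\bibitem[CRS22]{delta3} C.~Casagrande, E.~A.~Romano, and S.~A.~Secci,
\emph{Fano manifolds with Lefschetz defect 3}, J. Math. Pures Appl.
\textbf{163} (2022), 625--653.

\bibitem[CTO89]{CTO} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren,
\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple
d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem[CTS21]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov,
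\emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[GHS03]{GHS} T.~Graber, J.~Harris, and J.~Starr, \emph{Families of
rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003),
57--67.

\bibitem[Ish91]{ishii} S.~Ishii, \emph{Quasi-Gorenstein Fano 3-folds with
isolated non-rational loci}, Compositio Math. \textbf{77} (1991), 335--341.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kol96]{kollar} J.~Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[LZZ26]{LZZ} X.~Lin, N.~Zhang, and S.~Zhang, \emph{Stably irrational
varieties with full exceptional collections}, preprint arXiv:2612.20802,
2026.

\bibitem[OR24]{OR} J.~C.~Ottem and J.~V.~Rennemo, \emph{Fano varieties with
torsion in the third cohomology group}, J. Reine Angew. Math. \textbf{814}
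(2024).

\bibitem[Rom19]{romano} E.~A.~Romano, \emph{Non-elementary Fano conic
bundles}, Collect. Math. \textbf{70} (2019), 33--50.

\bibitem[Wi\'s91]{wisn} J.~A.~Wi\'sniewski, \emph{On contractions of extremal
rays of Fano manifolds}, J. Reine Angew. Math. \textbf{417} (1991), 141--157.

\end{thebibliography}
\end{document}
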